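\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Linking Forms and Sasaki--Einstein Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Sasaki--Einstein rational homology spheres arising as links of quasi-homogeneous singularities are called twins if they have the same degree, the same Milnor number, and middle homology of the same order. Boyer, Galicki and Nakamaye conjectured that twins are homeomorphic, or even diffeomorphic. We disprove both statements. Our main tool is a formula showing that Berglund--H\"ubsch transposition of an odd loop multiplies the linking form by the sum of the weights of the loop. It yields twins of Fano index one that are not homotopy equivalent, in every dimension $4k-1\geq 7$. When the loop has odd degree, it decides exactly when the two links are homeomorphic. We also exhibit seven-dimensional twins that are homeomorphic but not diffeomorphic.
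\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we disprove the conjecture of Boyer, Galicki and Nakamaye on Sasaki--Einstein twins. In \cite{BGN} these authors extracted $184$ Sasaki--Einstein rational homology $7$-spheres from Johnson and Koll\'ar's list of anticanonically embedded Fano threefolds \cite{JK}. Many entries of their table come in pairs with different weights but with the same degree, Milnor number and order of $H_3$. They called such pairs \emph{twins}, and suggested the following.

\begin{conj}
Twins are homeomorphic, or even diffeomorphic.
\end{conj}

Cuadros and Lope \cite{CL1} enlarged the table and computed the homology groups. Gomez \cite{Go} brought the Berglund--H\"ubsch transpose \cite{BH} into Sasakian geometry, and Cuadros, Gomez and Lope \cite{CGL} showed that transposition produces twins; see also \cite{CL3}. The links in the enlarged table come either from a loop in five variables, or from the sum of a polynomial in two variables and a loop in three \cite{CL2}. These results compare twins at the level of homology. As far as we know, both forms of the conjecture have remained open.

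We compute the linking forms of such links and determine how they change under transposition. The result is Theorem \ref{main} below, and it has the following consequence.

\begin{thm}\label{twins}\
\begin{enumerate}
\item The Sasaki--Einstein twins of degree $25199$ with weights
\[(113,\,1115,\,6021,\,8362,\,9589)\qquad\text{and}\qquad(113,\,1561,\,3345,\,8362,\,11819)\]
are not homotopy equivalent.
\item The Sasaki--Einstein twins of degree $365$ with weights
\[(50,\,65,\,73,\,73,\,105)\qquad\text{and}\qquad(45,\,73,\,73,\,80,\,95)\]
are homeomorphic, but they are not diffeomorphic with either orientation.
\item For every $k\geq 2$ there are Sasaki--Einstein twins of dimension $4k-1$ and Fano index one which have isomorphic homology groups and are not homotopy equivalent.
\end{enumerate}
\end{thm}

The four hypersurfaces in (1) and (2) are well formed and anticanonically embedded, and they satisfy the Johnson--Koll\'ar inequality. Thus the conjecture fails in the very setting in which it was made.

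\subsection{Outline of Paper}
\begin{itemize}
\item Section \ref{intro}: Introduction
  \begin{itemize}
  \item \ref{review} Review of Links and Their Invariants
  \item \ref{notation} Additional Notation
  \item \ref{example} An Example
  \item \ref{format} Format of Results
  \end{itemize}
\item Section \ref{comp}: Computations
  \begin{itemize}
  \item \ref{loops} Odd Loops
  \item \ref{sums} Sums and Transposes
  \item \ref{seven} Twins of Dimension 7
  \item \ref{higher} Twins of Higher Dimension
  \end{itemize}
\end{itemize}

\subsection{Review of Links and Their Invariants}\label{review}

Let $W$ be a quasi-homogeneous polynomial in $N$ variables with an isolated singularity at the origin. Let $w_1,\dots,w_N$ be its weights, taken to be positive integers without common factor, and let $d$ be its degree. The \emph{Fano index} of $W$ is $\iota=\sum w_i-d$.

The \emph{link} $L_W=W^{-1}(0)\cap S^{2N-1}$ is an oriented $(N-3)$-connected manifold of dimension $2N-3$. It bounds the Milnor fibre $F_W$, which is parallelizable. The group $H_W=H_{N-1}(F_W;\Z)$ is free of rank $\mu$, the Milnor number, and it carries the monodromy $h$, which satisfies $h^d=1$. For $N\geq4$, the fibre $F_W$ is a ball with handles of index $N-1$ attached. For $N=2$, the multiplicity of the eigenvalue $1$ of $h$ is one less than the number of branches of the curve $W=0$. All of this can be found in \cite{Mi}.

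If $L_W$ is a rational homology sphere, we write
\[\lambda_W\colon H_{N-2}(L_W;\Z)\times H_{N-2}(L_W;\Z)\longrightarrow\Q/\Z\]
for its linking form. A homotopy equivalence preserves the linking form if it preserves orientation, and changes its sign otherwise.

We rely on six known results. In the first three, each sign $\pm$ depends only on the numbers of variables involved.

\begin{fact}\label{f:seifert}
Seifert form \cite{AGV,Mi}: There is a unimodular $h$-invariant bilinear form $\theta_W$ on $H_W$ with $\theta_W(hx,y)=(-1)^N\theta_W(y,x)$. If $N\geq3$ is odd, the intersection form of $F_W$ is $\pm Q_W$, where
\[Q_W(x,y)=\theta_W(x,y)+\theta_W(y,x)=\theta_W((1-h)x,y).\]
If moreover $\det(1-h)\neq0$, then $L_W$ is a rational homology sphere. The group $H_{N-2}(L_W;\Z)$ is then the discriminant group of $Q_W$, of order $|\det(1-h)|$, and $\pm\lambda_W$ is the discriminant bilinear form of $Q_W$.
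\end{fact}

\begin{fact}\label{f:sums}
Sums of singularities \cite{ST,Sa}: If $f$ and $g$ involve disjoint sets of variables, then
\[H_{f+g}=H_f\otimes H_g,\qquad h_{f+g}=h_f\otimes h_g,\qquad \theta_{f+g}=\pm\,\theta_f\otimes\theta_g.\]
\end{fact}

Choose a monomial basis of the Milnor ring $\C[x_1,\dots,x_N]/(\partial_1W,\dots,\partial_NW)$. The \emph{exponents} of $W$ are the $\mu$ numbers $\alpha=(\deg M+\sum w_i)/d$, where $M$ runs through this basis. They lie in $(0,N)$, they are symmetric under $\alpha\mapsto N-\alpha$, and
\begin{equation}\label{poincare}
\sum_\alpha t^{d\alpha}=\prod_{i=1}^N\frac{t^{w_i}-t^d}{1-t^{w_i}}.
\end{equation}

\begin{fact}\label{f:sign}
Signature \cite{St}: The eigenvalues of $h$ are the numbers $e^{2\pi i\alpha}$. If $N$ is odd and no exponent is an integer, then the signature of $F_W$ is $\pm\sigma(W)$, where
\[\sigma(W)=\sum_\alpha(-1)^{\lfloor\alpha\rfloor}.\]
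\end{fact}

\begin{fact}\label{f:class}
Classification \cite{Wa,Du,Ni}: Let $N\geq5$ be odd. Suppose that the links of $W$ and $W'$, both in $N$ variables, are rational homology spheres whose middle homology has odd order. If $\lambda_{W'}\cong\lambda_W$ or $\lambda_{W'}\cong-\lambda_W$, then the links are homeomorphic.
\end{fact}

Here is how this follows from the cited papers. After reversing an orientation if necessary, the intersection lattices of the two fibres are even lattices with isomorphic discriminant bilinear forms. On a group of odd order the bilinear form determines the quadratic form. Hence the lattices become isomorphic after adding even unimodular lattices \cite{Du,Ni}. A parallelizable handlebody of this dimension is determined by its intersection lattice \cite{Wa}, and a unimodular summand changes its boundary by connected sum with a homotopy sphere.

\begin{fact}\label{f:ek}
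Eells--Kuiper invariant \cite{EK}: If an oriented $2$-connected rational homology $7$-sphere $L$ bounds a parallelizable manifold $F$, then the signature of $F$ modulo $224$ depends only on the oriented diffeomorphism type of $L$.
\end{fact}

\begin{fact}\label{f:se}
Einstein metrics \cite{JK,BGK,BG}: If
\[0<\iota\, d<\frac{N-1}{N-2}\,\min_{i\neq j}w_iw_j,\]
then $L_W$ admits a Sasaki--Einstein metric.
\end{fact}

This inequality is due to Johnson and Koll\'ar. We use it in the orbifold form given in \cite{BG}, where the hypersurface need not be well formed.

\subsection{Additional Notation}\label{notation}

Let $n\geq3$ be odd, and let $a_1,\dots,a_n\geq2$, with indices read modulo $n$. The \emph{loop} of type $(a_1,\dots,a_n)$ and its Berglund--H\"ubsch transpose are
\[g=\sum_{i=1}^nx_i^{a_i}x_{i+1},\qquad g^T=\sum_{i=1}^nx_i^{a_i}x_{i-1}.\]
Their exponent matrices are transposes of each other, with determinant $D=a_1\cdots a_n+1$. Both polynomials have degree $D$, with respect to the positive integer weights $v_i$ and $v_i^T$ determined by
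\begin{equation}\label{weights}
a_iv_i+v_{i+1}=D,\qquad a_iv^T_i+v^T_{i-1}=D.
\end{equation}
Put
\[s=\sum v_i=\sum v_i^T.\]
The two sums agree because each is the sum of all entries of the adjugate of the exponent matrix. \emph{We always assume that $\gcd(s,D)=1$.} By \eqref{weights} the $v_i$ are unit multiples of one another in $\Z/D$, and so are the $v_i^T$. Our assumption therefore makes all of them units.

Let $f$ be a quasi-homogeneous polynomial with an isolated singularity, in an even number of further variables. \emph{We always assume that its degree $e$ is prime to $D$.} Let $b$ be the multiplicity of $1$ as an eigenvalue of $h_f$. We allow $f$ to have no variables, and then set $H_f=\Z$, $h_f=1$ and $e=b=1$. The polynomials that we compare are
\[W=f+g\qquad\text{and}\qquad W'=f+g^T.\]
Both have degree $eD$, and they have the same Fano index. If $f$ is absent, or is a sum of powers of variables, then $W'$ is the transpose of $W$.

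For an invertible symmetric $b\times b$ matrix $B$ over $\Z/D$, let $\langle B\rangle$ denote the form $(x,y)\mapsto x^tBy/D\in\Q/\Z$ on $(\Z/D)^b$.

\begin{thm}\label{main}
Suppose that $W$ has $N\geq5$ variables. Then $L_W$ and $L_{W'}$ are rational homology spheres with the same Milnor number, and both have middle homology $(\Z/D)^b$. There is an invertible symmetric matrix $B$ over $\Z/D$, depending only on $f$, $n$ and $D$, such that
\[\lambda_W\cong\langle v_1\cdots v_n\,B\rangle\qquad\text{and}\qquad\lambda_{W'}\cong\langle v^T_1\cdots v^T_n\,B\rangle\cong s\cdot\lambda_W.\]
Consequently:
\begin{enumerate}
\item If $b$ is odd and neither $s$ nor $-s$ is a square modulo $D$, then $L_W$ and $L_{W'}$ are not homotopy equivalent.
\item In all other cases with $D$ odd, $L_W$ and $L_{W'}$ are homeomorphic.
\end{enumerate}
\end{thm}

\begin{remark}
For even $D$ the formula for the linking forms and statement (1) are valid, but we do not claim the converse of (1).
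\end{remark}

\subsection{An Example}\label{example}

Before proving Theorem \ref{main} we use it to obtain the first counterexample. Take
\begin{align*}
W&=y_1^{223}+y_1y_2^3+x_1^2x_2+x_2^4x_3+x_3^{14}x_1,\\
W'&=y_1^{223}+y_1y_2^3+x_1^2x_3+x_2^4x_1+x_3^{14}x_2.
\end{align*}
The loop has type $(2,4,14)$, so
\[D=113,\qquad v=(43,27,5),\qquad v^T=(53,15,7),\qquad s=75.\]
The curve $f=y_1(y_1^{222}+y_2^3)$ has weights $(1,74)$, degree $e=223$, Milnor number $447$, and four branches. Thus $b=3$. Multiplying the weights of $f$ by $113$ and those of the loop by $223$ gives the following table.

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & weights & $d$ & $\mu$ & $H_3$\\\hline
$W$ & $(113,\,8362,\,9589,\,6021,\,1115)$ & $25199$ & $50064$ & $(\Z/113)^3$\\\hline
$W'$ & $(113,\,8362,\,11819,\,3345,\,1561)$ & $25199$ & $50064$ & $(\Z/113)^3$\\\hline
\end{tabular}
\end{center}

In both rows the weights add up to $25200$, so $\iota=1$. Since $25199<113\cdot1115$, both links are Sasaki--Einstein by Fact \ref{f:se}.

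The prime $113$ is congruent to $1$ modulo $4$, and $75=3\cdot5^2$. By quadratic reciprocity,
\[\left(\frac{\pm75}{113}\right)=\left(\frac{3}{113}\right)=\left(\frac{113}{3}\right)=-1.\]
As $b$ is odd, Theorem \ref{main}(1) shows that the two links are not homotopy equivalent. This is Theorem \ref{twins}(1). In Section \ref{seven} we confirm it a second time by computing signatures.

\subsection{Format of Results}\label{format}

Sections \ref{loops} and \ref{sums} prove Theorem \ref{main}. For each remaining pair of seven-dimensional twins we then record:
\begin{itemize}
\item the polynomial $f$, the type of the loop, and the numbers $D$, $v$, $v^T$, $s$ and $b$;
\item the weights, degree, Milnor number and homology of the two links;
\item the inequality that provides the Einstein metrics;
\item the comparison of the two manifolds.
\end{itemize}

\section{Computations}\label{comp}

For units $u,u'$ of $\Z/D$ we write $u\sim u'$ if $u/u'$ is a square.

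\subsection{Odd Loops}\label{loops}

Everything in this subsection applies equally to $g^T$, which is a loop once the order of its variables is reversed. The first lemma is a case of the Milnor--Orlik formula \cite{MO}.

\begin{lem}\label{eigen}
As $\alpha$ runs through the exponents of $g$, the integer $D\alpha$ takes every non-zero residue modulo $D$ exactly once, and is never divisible by $D$. In particular $L_g$ is a rational homology sphere, and $H_{n-2}(L_g;\Z)$ has order $D$.
\end{lem}

\begin{proof}
By \eqref{weights}, the value of \eqref{poincare} at $t=1$ is $\prod(D-v_i)/v_i=\prod a_i=D-1$. At any other $D$-th root of unity each factor equals $-1$, because the $v_i$ are prime to $D$. The value there is $(-1)^n=-1$. These are also the values of $t+t^2+\dots+t^{D-1}$, which proves the first claim. By Fact \ref{f:sign} we get $\det(1-h_g)=D$, and Fact \ref{f:seifert} gives the rest.
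\end{proof}

Write $n=2r+1$, so that $L=L_g$ has dimension $4r-1$. For $k\in\Z/n$, let $\Sigma_k$ be the unit sphere of the coordinate subspace with coordinates
\[x_{k+1},\,x_{k+3},\,\dots,\,x_{k+2r-1},\]
oriented as the boundary of the unit ball. No two of these indices are consecutive modulo $n$, so $\Sigma_k$ is a $(2r-1)$-sphere in $L$. The spheres $\Sigma_k$ and $\Sigma_{k+1}$ are disjoint, and together they use every coordinate except $x_k$.

The next lemma extends the classical formula for the linking number of two fibres of a Seifert $3$-manifold (see \cite{EN}).

\begin{lem}\label{link}
There is a sign $\epsilon$, depending only on $n$, such that $\lk(\Sigma_k,\Sigma_{k+1})=\epsilon\,v_k/D$ for all $k$.
\end{lem}

\begin{proof}
The circle $\R/\Z$ acts locally freely on $L$ by $x_j\mapsto e^{2\pi iv_jt}x_j$, and it preserves each $\Sigma_k$. The invariant form
\[\eta=\frac{1}{2\pi}\,\frac{\operatorname{Im}\sum\bar x_j\,dx_j}{\sum v_j|x_j|^2}\]
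takes the value $1$ on the generating vector field. Hence $\omega=d\eta$ is basic, that is, it is pulled back from the orbifold $X=L/S^1\subset\mathbb P(v_1,\dots,v_n)$, where it represents $c_1(\mathcal O(1))$.

For an oriented closed invariant submanifold $M$ of dimension $2j-1$, put $\vol(M)=\int_M\eta\wedge\omega^{j-1}$. For the manifolds at hand this is the degree of $M/S^1$ in weighted projective space, so
\begin{equation}\label{volumes}
\vol(\Sigma_k)=\frac1{v_{k+1}v_{k+3}\cdots v_{k+2r-1}},\qquad\vol(L)=\frac{D}{v_1\cdots v_n}.
\end{equation}

Since $L$ is a rational homology sphere, the Gysin sequence shows that $H^*(X;\R)=\R[\omega]/(\omega^{2r})$. Let $\tau$ be a Thom form of the suborbifold $\Sigma_k/S^1\subset X$, supported away from $\Sigma_{k+1}/S^1$. We regard it as a basic closed $2r$-form on $L$, where it is a Thom form of $\Sigma_k$. We can write
\[\tau=c\,\omega^r+d\beta\]
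with $c\in\R$ and $\beta$ basic. Multiplying by $\omega^{r-1}$ and integrating over $X$ gives $c=\vol(\Sigma_k)/\vol(L)$.

On $L$ we now have $\tau=d(c\,\eta\wedge\omega^{r-1}+\beta)$. The linking number is, up to a sign $\epsilon$ depending only on the dimension, the integral of this primitive over $\Sigma_{k+1}$. The restriction of $\beta$ to $\Sigma_{k+1}$ is a basic form of top degree, and so it vanishes. Therefore
\[\lk(\Sigma_k,\Sigma_{k+1})=\epsilon\,\frac{\vol(\Sigma_k)\vol(\Sigma_{k+1})}{\vol(L)},\]
which equals $\epsilon\,v_k/D$ by \eqref{volumes}.
\end{proof}

\begin{prop}\label{loopform}
The group $H_{n-2}(L_g;\Z)$ is cyclic of order $D$, and $\lambda_g\cong\langle\epsilon\,v_1\cdots v_n\rangle$.
\end{prop}

\begin{proof}
The number $v_k/D$ has order $D$ in $\Q/\Z$. By Lemma \ref{link}, the order of the class $[\Sigma_k]$ is therefore divisible by $D$. By Lemma \ref{eigen}, each of these classes generates the group.

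Fix a generator $z$, and write $\lambda_g(z,z)=u/D$ and $[\Sigma_k]=c_kz$. Lemma \ref{link} says that
\[u\,c_kc_{k+1}\equiv\epsilon\,v_k\pmod D.\]
The product of these $n$ congruences is $u^n(c_1\cdots c_n)^2\equiv\epsilon^nv_1\cdots v_n$. Since $n$ is odd, $u\sim\epsilon\,v_1\cdots v_n$.
\end{proof}

\subsection{Sums and Transposes}\label{sums}

We first compare the products of the weights of $g$ and $g^T$.

\begin{lem}\label{transpose}
We have $v_1^T\cdots v_n^T\sim s\,v_1\cdots v_n$.
\end{lem}

\begin{proof}
Modulo $D$, equations \eqref{weights} give
\begin{equation}\label{recursion}
v_j\equiv v_1\prod_{i=1}^{j-1}(-a_i),\qquad v_j^T\equiv v_n^T\prod_{i=j+1}^{n}(-a_i)\qquad(1\leq j\leq n).
\end{equation}
Thus
\[\prod_jv_j\equiv v_1^n\prod_i(-a_i)^{n-i},\qquad\prod_jv_j^T\equiv(v_n^T)^n\prod_i(-a_i)^{i-1}.\]
Since $n$ is odd, $n-i$ and $i-1$ have the same parity. It follows that
\[v_1^T\cdots v_n^T\sim v_1v_n^T\cdot v_1\cdots v_n.\]

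It remains to identify $v_1v_n^T$. Put $A=1-a_1+a_1a_2-\dots+a_1\cdots a_{n-1}$. Substituting the equations
\[v_n^T=D-a_1v_1^T,\quad v_1^T=D-a_2v_2^T,\quad\dots,\quad v_{n-1}^T=D-a_nv_n^T\]
into one another gives $v_n^T=DA-a_1\cdots a_nv_n^T$, so $v_n^T=A$. Summing the first congruence in \eqref{recursion} over $j$ gives $s\equiv v_1A=v_1v_n^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{f:sums} and Lemma \ref{eigen}, both $W$ and $W'$ have Milnor number $(D-1)\mu_f$. Letting $\zeta$ run through the eigenvalues of $h_f$, we also find
\[\det(1-h_W)=\prod_\zeta\ \prod_{\xi^D=1,\ \xi\neq1}(1-\zeta\xi)=D^b\prod_{\zeta\neq1}\frac{1-\zeta^D}{1-\zeta}.\]
Each $\zeta$ is an $e$-th root of unity and $D$ is prime to $e$. So $\zeta\mapsto\zeta^D$ is induced by a Galois automorphism, and it permutes the eigenvalues together with their multiplicities. The last product is therefore $1$. By Fact \ref{f:seifert}, $L_W$ is a rational homology sphere with middle homology of order $D^b$.

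This order is prime to $e$, so the discriminant form of $Q_W$ may be computed over $R=\Z[1/e]$. The projector $\frac1e\sum_{j=0}^{e-1}h_f^j$ gives a decomposition
\[H_f\otimes R=K\oplus K',\]
where $K$ is the free module of $h_f$-invariants, of rank $b$. Since $\theta_f$ is $h_f$-invariant, $\theta_f(K,K')=\theta_f(K',K)=0$. The restriction $\theta_K$ of $\theta_f$ to $K$ is therefore unimodular over $R$. It is symmetric by Fact \ref{f:seifert}, because $f$ has an even number of variables.

By Fact \ref{f:sums},
\[Q_W=\pm(\theta_f\otimes\theta_g+\theta_f^t\otimes\theta_g^t).\]
Hence $K\otimes H_g$ and $K'\otimes H_g$ are orthogonal, and on the first of them $Q_W$ equals $\pm\theta_K\otimes Q_g$. By Proposition \ref{loopform}, this summand has discriminant group $(\Z/D)^b$ and discriminant form $\langle\pm v_1\cdots v_n\,\theta_K^{-1}\rangle$. It already accounts for the full order $D^b$, so the other summand contributes nothing. Thus
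\[\lambda_W\cong\langle v_1\cdots v_n\,B\rangle,\qquad B=\pm\theta_K^{-1}\bmod D,\]
with a sign depending only on the numbers of variables. The same argument applies to $W'$, with the same $B$. Lemma \ref{transpose} now gives $\lambda_{W'}\cong s\cdot\lambda_W$.

Suppose that the links are homotopy equivalent. Then $s\cdot\lambda_W\cong\pm\lambda_W$, and taking determinants gives $s^b\sim(\pm1)^b$. If $b$ is odd, then $s$ or $-s$ is a square. This proves (1).

Now let $D$ be odd. If $s$ or $-s$ is a square, then $\lambda_{W'}\cong\pm\lambda_W$. If $b$ is even, then the matrices of $\lambda_W$ and $\lambda_{W'}$ have the same determinant up to squares. Modulo an odd prime power, and hence modulo $D$, a unimodular symmetric form is determined by its rank and the square class of its determinant. So $\lambda_{W'}\cong\lambda_W$ in this case. In either case Fact \ref{f:class} proves (2).
\end{proof}

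\subsection{Twins of Dimension 7}\label{seven}

To compare smooth structures we need signatures. Let $n=3$ and let $f$ have two variables. Put
\[\varphi(\alpha)=\sum_\gamma(-1)^{\lfloor\alpha+\gamma\rfloor},\]
where $\gamma$ runs through the exponents of $f$.

\begin{lem}\label{signature}
With $\alpha$ running through the exponents of $g$,
\[\sigma(f+g)=-\sum_{j=1}^{D-1}\varphi(j/D)+4\sum_{\alpha<1}\varphi(\alpha).\]
The exponents $\alpha<1$ are the numbers $(s+\deg M)/D$, where $M$ runs through all monomials in $x_1,x_2,x_3$ of degree less than $D-s$.
\end{lem}

\begin{proof}
The exponents of $f+g$ are the sums $\alpha+\gamma$. None is an integer, by Lemma \ref{eigen} and because $\gcd(e,D)=1$. So $\sigma(f+g)=\sum_\alpha\varphi(\alpha)$.

We have $\varphi(\alpha+1)=-\varphi(\alpha)$, and the fractional parts of the $\alpha$ are the numbers $j/D$, each occurring once. Hence
\[\sigma(f+g)=-\sum_{j=1}^{D-1}\varphi(j/D)+2\sum_{\alpha<1}\varphi(\alpha)+2\sum_{\alpha>2}\varphi(\alpha).\]
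The symmetry $\gamma\mapsto2-\gamma$ gives $\varphi(3-\alpha)=\varphi(\alpha)$, so the last two sums are equal.

Finally, $\partial_ig$ has degree $D-v_i>D-s$. The Milnor ring of $g$ therefore has no relations in degrees below $D-s$.
\end{proof}

\begin{remark}
This gives a second proof that the twins of Section \ref{example} are not homotopy equivalent. There $D-s=38$. For the weights $(43,27,5)$ there are $11$ monomials of degree below $38$, and for $(53,15,7)$ there are $12$. Every value of $\varphi$ is odd, because $\mu_f=447$. Hence $\sigma(W)-\sigma(W')\equiv4\pmod8$. By Milgram's formula \cite[Appendix 4]{MH}, the signature modulo $8$ of an even lattice of odd determinant is determined by its discriminant bilinear form. So $\lambda_{W'}\not\cong\lambda_W$. Since $-1$ is a square modulo $113$, also $\lambda_{W'}\not\cong-\lambda_W$.
\end{remark}

\subsection*{$f=y_1^5+y_2^5$, with the loop of type $(4,3,6)$}
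\[D=73,\qquad v=(13,21,10),\qquad v^T=(16,19,9),\qquad s=44,\qquad b=4.\]

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & weights & $d$ & $\mu$ & $H_3$\\\hline
$W$ & $(73,\,73,\,65,\,105,\,50)$ & $365$ & $1152$ & $(\Z/73)^4$\\\hline
$W'$ & $(73,\,73,\,80,\,95,\,45)$ & $365$ & $1152$ & $(\Z/73)^4$\\\hline
\end{tabular}
\end{center}

We have $\iota=1$, and $365$ is less than both $50\cdot65$ and $45\cdot73$. So both links are Sasaki--Einstein. They are homeomorphic by Theorem \ref{main}(2), since $b$ is even.

The exponents of $f$ are $\frac25,\frac35,\dots,\frac85$, with multiplicities $1,2,3,4,3,2,1$. This gives the following values.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$j$ & $1$--$14$ & $15$--$29$ & $30$--$43$ & $44$--$58$ & $59$--$72$\\\hline
$\varphi(j/73)$ & $-4$ & $-10$ & $-12$ & $-10$ & $-4$\\\hline
\end{tabular}
\end{center}

Their sum over all $j$ is $-580$. The monomials of degree below $D-s=29$ give the exponents less than $1$.

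\begin{center}
\begin{tabular}{|c||c|c|}\hline
 & $73\alpha$ for $\alpha<1$ & $\sum_{\alpha<1}\varphi(\alpha)$\\\hline
$g$ & $44,\,54,\,57,\,64,\,65,\,67,\,70$ & $-46$\\\hline
$g^T$ & $44,\,53,\,60,\,62,\,63,\,69,\,71,\,72$ & $-44$\\\hline
\end{tabular}
\end{center}

By Lemma \ref{signature},
\[\sigma(W)=580-184=396,\qquad\sigma(W')=580-176=404.\]
Neither the difference $8$ nor the sum $800$ is divisible by $224$. By Fact \ref{f:ek}, the links are not diffeomorphic with either orientation. This proves Theorem \ref{twins}(2).

\medskip\hrule

\subsection*{$f=y_1^2+y_2^{600}$, with the loop of type $(3,5,20)$}
\[D=301,\qquad v=(81,58,11),\qquad v^T=(96,41,13),\qquad s=150,\qquad b=1.\]

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & weights & $d$ & $\mu$ & $H_3$\\\hline
$W$ & $(90300,\,301,\,48600,\,34800,\,6600)$ & $180600$ & $179700$ & $\Z/301$\\\hline
$W'$ & $(90300,\,301,\,57600,\,24600,\,7800)$ & $180600$ & $179700$ & $\Z/301$\\\hline
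\end{tabular}
\end{center}

We have $\iota=1$ and $180600<301\cdot6600$, so both links are Sasaki--Einstein. Here $301=7\cdot43$ and $s=6\cdot5^2$. Since
\begin{equation}\label{residues}
\left(\frac{6}{7}\right)=-1\qquad\text{and}\qquad\left(\frac{-6}{43}\right)=-1,
\end{equation}
neither $s$ nor $-s$ is a square modulo $301$. By Theorem \ref{main}(1), the links are not homotopy equivalent.

In this example $W'$ is the transpose of the whole polynomial $W$. So the conjecture fails even for Berglund--H\"ubsch mirror pairs with cyclic homology.

\medskip\hrule

\subsection*{No $f$, with the loop of type $(36,2,3,9,4)$}
\[D=7777,\qquad s=7778,\qquad b=1.\]

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & weights & $d$ & $\mu$ & $H_3$\\\hline
$W$ & $v=(141,\,2701,\,2375,\,652,\,1909)$ & $7777$ & $7776$ & $\Z/7777$\\\hline
$W'$ & $v^T=(167,\,3805,\,1324,\,717,\,1765)$ & $7777$ & $7776$ & $\Z/7777$\\\hline
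\end{tabular}
\end{center}

We have $\iota=1$ and $7777<141\cdot652$, so both links are Sasaki--Einstein. Since $s\equiv1\pmod D$, they are homeomorphic by Theorem \ref{main}(2).

The same argument applies whenever $f$ is absent and $\iota=1$, because then $s=D+1$. Thus a loop of odd degree $D$ and Fano index one, in an odd number $n\geq5$ of variables, always has a link homeomorphic to that of its transpose. For these twins the weak form of the conjecture is true.

\subsection{Twins of Higher Dimension}\label{higher}

We now prove Theorem \ref{twins}(3). The case $k=2$ was treated in Section \ref{example}, so let $k\geq3$ and $N=2k+1$. The construction is a two-variable version of Sylvester's recursion, which is used for Brieskorn--Pham polynomials in \cite{BGK}. For a quasi-homogeneous polynomial $P$, write $q(P)$ for the sum of its weights divided by its degree.

Let $g$ be the loop of type $(3,5,20)$, and put $f_0=y_0^2+z_0^{604}$. Then $f_0+g$ has the even degree $d_0=604\cdot301$, and
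\[q(f_0+g)=\frac12+\frac1{604}+\frac{150}{301}=1-\frac1{d_0}.\]

For $1\leq j\leq k-2$, define $e_j$, $d_j$ and $f_j$ recursively by
\[f_j=y_j^{e_j}+y_jz_j^{\,d_{j-1}+1},\qquad d_j=d_{j-1}e_j,\qquad
e_j=\begin{cases}d_{j-1}^2+d_{j-1}+1&\text{if }j<k-2,\\ d_{j-1}^2-d_{j-1}-1&\text{if }j=k-2.\end{cases}\]
Set $f=f_0+f_1+\dots+f_{k-2}$. Then $W=f+g$ and $W'=f+g^T$ have $N$ variables, and their links have dimension $4k-1$.

\emph{The index.} The polynomial $f_j$ has degree $e_j$. For $j<k-2$ its weights are $(1,d_{j-1})$, and for $j=k-2$ they are $(1,d_{j-1}-2)$. Therefore
\[q(f_j)=\frac1{d_{j-1}}-\frac1{d_j}\quad(1\leq j<k-2),\qquad q(f_{k-2})=\frac1{d_{k-3}}+\frac1{d_{k-2}}.\]
Since $e_j\equiv\pm1\pmod{d_{j-1}}$, the numbers $301,604,e_1,\dots,e_{k-2}$ are pairwise coprime. So $W$ and $W'$ have degree $d_{k-2}$. The sum of the $q(f_j)$ telescopes and gives $q(W)=q(W')=1+1/d_{k-2}$, which means $\iota=1$.

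\emph{The metrics.} Write $c=d_{k-3}$ and $e'=e_{k-2}=c^2-c-1$, so that the degree is $ce'$. The variables of $f_{k-2}$ have weights $c$ and $c(c-2)$. All other weights of $W$ and $W'$ are multiples of $e'$, and $e'>c(c-2)$. The inequality of Fact \ref{f:se} therefore reads
\[\frac{e'}{c(c-2)}<1+\frac1{N-2}.\]
Its left side equals $1+\frac{c-1}{c(c-2)}$, which is less than $1+\frac1{c-2}$. Since $c\geq2^{k-3}d_0\geq N$, the inequality holds, and both links are Sasaki--Einstein.

\emph{The topology.} The curve $f_0$ has two branches, so the eigenvalue $1$ of its monodromy is simple. For $j\geq1$, the number $d_{j-1}+1$ divides $e_j-1$. Hence the curve $f_j$ has $d_{j-1}+2$ branches, and the eigenvalue $1$ of its monodromy has multiplicity $d_{j-1}+1$. The monodromies of the $f_j$ have pairwise coprime orders. So a product of their eigenvalues equals $1$ only when every factor does, and
\[b=\prod_{j=1}^{k-2}(d_{j-1}+1).\]
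This is odd, because every $d_j$ is even. By Theorem \ref{main}, $L_W$ and $L_{W'}$ are twins with middle homology $(\Z/301)^b$. By \eqref{residues} and Theorem \ref{main}(1), they are not homotopy equivalent. This completes the proof of Theorem \ref{twins}.\qed

\end{document}
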